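\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\def\R{\mathbb{R}}

\begin{document}

\title{Octants are Cover-Decomposable: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keszegh and P\'alv\"olgyi that a finite family of translates of an octant which covers a set $12$ times splits into two coverings of that set. The staircase of the earlier proofs, and the invariants that come with it, are replaced by one observation about two quadrants. With one more rule, the same argument also gives their improved constant $9$.
\end{abstract}

\section{Introduction}
A family of sets is an {\em $m$-fold covering} of $S$ if each point of $S$ belongs to $m$ or more of its members. For $m=1$ we just speak of a {\em covering}.

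\medskip

\noindent{\bf Definition.} A set $C\subset\R^d$ is {\em cover-decomposable} if for some $m$ the following holds: whenever finitely many translates of $C$ form an $m$-fold covering of a set $S\subset\R^d$, they can be split into two coverings of $S$.

\medskip

Quadrants have this property. Orthants of dimension at least $4$ do not, as Cardinal deduced from a construction of Pach, Tardos and T\'oth \cite{PTT09}. His question about dimension $3$ was settled by Keszegh and P\'alv\"olgyi.

\begin{thm}[\cite{KP12}]\label{mainthm}
If finitely many translates of an octant form a $12$-fold covering of a set $S\subset\R^3$, then they can be split into two coverings of $S$.
\end{thm}

For an octant $W$ we have $s\in w+W$ if and only if $-w\in -s+W$. So, representing each translate $w+W$ by the point $-w$, we see that it is enough to prove the dual statement below, in which repeated points are allowed.

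\begin{thm}[\cite{KP12}]\label{dualthm}
For every octant $W$, every finite set $P\subset\R^3$ has a red-blue coloring in which both colors occur in each translate of $W$ that contains at least $12$ points of $P$.
\end{thm}

Later the same authors lowered $12$ to $9$ and showed that $4$ is not enough \cite{KP15}. As far as we know, these are still the best bounds, and the two arguments just cited are the only proofs of the theorem. Both treat one coordinate as time and grow a forest on a planar point set. Alongside the forest they update a staircase, classify the points as above, on or below it, define good and almost good points, and check that each operation preserves four invariants.

Our proof, in Section \ref{secmain}, takes from \cite{KP12} the use of time, the forest, and two ways of adding edges (Steps (b) and (c) there). The preliminary restriction to minimal points is the two-color case of an argument of Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU14}; see also \cite{KP14}. What is new is that the staircase and its invariants can be dropped. We look at a single monochromatic quadrant and observe that it lies inside every quadrant in which one of its points was given a parent. The theorem follows from this in a few lines. In Section \ref{secnine}, which is not needed for Theorem \ref{mainthm}, we use the same observation to reprove the bound $9$.

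For the consequences concerning homothetic triangles see \cite{KP12}, and for the area in general see the survey \cite{survey}.

\section{Proof of Theorems \ref{mainthm} and \ref{dualthm}}\label{secmain}
We may take $W$ to be the negative octant. Replace each coordinate of each point of $P$ by its rank in that direction, breaking ties arbitrarily. Any subset that was cut out by a translate of $W$ is now cut out by a closed negative octant. Thus we can assume that $W$ is closed and that in each direction the coordinates are distinct integers.

Call a point of $P$ {\em minimal} if no point of $P$ is smaller in all three coordinates. It is enough to color the minimal points. Indeed, we can then color each remaining point differently from some minimal point smaller than it, and every translate of $W$ containing the former contains both. So assume that all points are minimal.

Let $p_1,\ldots,p_n$ be the projections of the points to the $xy$-plane, listed by increasing $z$ coordinate, and put $P_t=\{p_1,\ldots,p_t\}$. We say that $p_t$ {\em arrives} at time $t$. We use compass directions, so $q$ is NE from $p$ if $q_x>p_x$ and $q_y>p_y$. By minimality, no point is NE from one that arrived earlier. The {\em wedge} with apex $v$ is $(-\infty,v_x]\times(-\infty,v_y]$. The points in a translate of $W$ project to $U\cap P_t$ for some wedge $U$ and some $t$, so we need a coloring in which every monochromatic set $U\cap P_t$ has at most $11$ points.

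The following algorithm gives some of the points a {\em parent}. A point is {\em free} from its arrival until it gets a parent.

\medskip

\noindent{\bf Algorithm, Step $t$} (for $t=1,\ldots,n$).
\begin{description}
\item[Rule 1.] Make $p_t$ the parent of every free point that is NE from it.
\item[Rule 2.] As long as some wedge $V$ contains exactly four points of $P_t$, all of them free, name them $a,b,c,d$ from left to right, and make $a$ the parent of $b$ and $d$ the parent of $c$.
\end{description}

A point can only be NE from a later one, and it is no longer free once Rule 1 has been applied for that one. Hence, after Rule 1 in Step $t$,
\begin{equation}\label{star}
\mbox{no free point is NE from a point of $P_t$.}\tag{$*$}
\end{equation}
In particular the free points, such as $a,b,c,d$ in Rule 2, descend from left to right.

A parent is still free right after it is assigned, so it gets its own parent later than its child does, or never. We can therefore color as follows. The points that never get a parent are red. The others are taken in the reverse of the order in which they got their parents, and each is colored differently from its parent.

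Now fix $t$ and a wedge $U$, with apex $u$, such that $U\cap P_t$ is monochromatic. We consider the state of the algorithm at the end of Step $t$. By the choice of the coloring, $U$ does not contain a point together with its parent.

\begin{claim}\label{two}
At most two points of $U\cap P_t$ are not free.
\end{claim}
\begin{proof}
No point of $U$ got its parent by Rule 1, since that parent would be in $U$ too. So each non-free point of $U\cap P_t$ is the $b$ or the $c$ of an application of Rule 2. If there are such applications, take the last one, and let $V$ be its wedge, with apex $v$. As $b$ is NW from $c$ and one of them is in $U$,
\begin{equation}\label{corner}
u_x\ge b_x\qquad\mbox{and}\qquad u_y\ge c_y.
\end{equation}
If $u_y\ge v_y$, then $U$ contains $a$ and $b$. If $u_x\ge v_x$, then $U$ contains $c$ and $d$. Both are impossible, so $U\subset V$. But before this application no point in $V$ had a parent. Thus only $b$ and $c$ can be non-free in $U\cap P_t$.
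\end{proof}

\begin{claim}\label{four}
In the left-to-right order of $U\cap P_t$, no four consecutive points are all free.
\end{claim}
\begin{proof}
Suppose that $a,b,c,d$ are consecutive and free. They descend, so the wedge $V\subset U$ with apex $(d_x,a_y)$ contains all four. Any further point of $V\cap P_t$ would be to the left of $a$ and below it, contrary to \eqref{star}. So Rule 2 applies to $V$, although Step $t$ has ended.
\end{proof}

The at most two non-free points cut the rest of $U\cap P_t$ into at most three runs, each of at most three points. Hence $|U\cap P_t|\le 2+3\cdot3=11$, which proves both theorems.\hfill$\Box$

\section{From $12$ to $9$}\label{secnine}
One of the three runs can be saved by giving a parent at once to a point that arrives between $b$ and $c$. This idea is the operation {\em 1Box} of \cite{KP15}. There two lemmas are needed to show that it creates no cycle. We apply it only to the newest point, for which this is automatic.

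\begin{thm}[\cite{KP15}]\label{ninethm}
Theorems \ref{mainthm} and \ref{dualthm} hold with $9$ in place of $12$.
\end{thm}

We keep the planar setting of Section \ref{secmain}. If $q$ is NW from $r$, or $q=r$, write $[q,r]$ for the closed axis-parallel rectangle with opposite corners $q$ and $r$, and call these its {\em ends}. The algorithm now keeps a family of such rectangles, called {\em boxes}, which is empty at the start.

\medskip

\noindent{\bf Modified algorithm, Step $t$.}
\begin{description}
\item[Rule 0.] If $p_t$ lies in a box $[q,r]$, make $r$ the parent of $p_t$ and replace this box by $[q,p_t]$ and $[r,r]$. Otherwise apply Rule 1.
\item[Rule $2'$.] Proceed as in Rule 2, but use only wedges $V$ that meet no box. Each application adds $[b,c]$ to the boxes.
\end{description}

A new box lies either in the box it replaces or in $V$. It follows that the boxes are pairwise disjoint and that the only points of $P_t$ in a box are its ends. The ends are exactly the points that got their parents by Rule 0 or Rule $2'$. Note also that
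\begin{equation}\label{outside}
\begin{array}{c}
\mbox{a point $s\in P_t$ outside a box $[q,r]$, with $s_x\ge q_x$ and $s_y\ge r_y$,}\\
\mbox{is NE from $q$ or from $r$.}
\end{array}
\end{equation}
So if $p_t$ arrives in a box $[q,r]$, then every point of $P_{t-1}$ that is NE from $p_t$ is NE from $q$ or $r$, and by induction is not free. Thus \eqref{star} still holds.

A point that gets its parent by Rule 0 never becomes a parent by Rule 1 or Rule $2'$. So we can color all the other points as before, and then color these points in the order of their arrival, each differently from its parent. Again, let $U\cap P_t$ be monochromatic, where $U$ has apex $u$, and consider the end of Step $t$.

\begin{claim}\label{onebox}
The wedge $U$ meets at most one box.
\end{claim}
\begin{proof}
Every box originates from an application of Rule $2'$ and lies in the rectangle $[b,c]$ of that application. If $U$ meets the box, then \eqref{corner} holds, and we get $U\subset V$ exactly as in Claim \ref{two}. Since $V$ avoids all boxes that originate from earlier applications, all boxes met by $U$ originate from the same one.

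The boxes originating from it are $[b,c_k],[c_{k-1},c_{k-1}],\ldots,[c_0,c_0]$ for some $k\ge0$, where $c_0=c$ and each $c_{i+1}$ is NW from its parent $c_i$. Suppose that $U$ meets two of them, with right ends $c_i$ and $c_j$, where $i<j$. Then $u_x\ge (c_i)_x$ and $u_y\ge(c_j)_y\ge(c_{i+1})_y$. So $U$ contains $c_{i+1}$ and its parent, a contradiction.
\end{proof}

As before, no point of $U$ got its parent by Rule 1. So the non-free points of $U\cap P_t$ are ends of boxes, and by Claim \ref{onebox} there are at most two of them. A wedge inside $U$ that meets no box contains only free points of $P_t$. It contains at most three, since otherwise we could slide it to the left until exactly four remain and apply Rule $2'$. This settles the case when $U$ meets no box.

If $U$ meets the box $[q,r]$, then by \eqref{star} and \eqref{outside} each free point is to the left of $q$ or below $r$. So the free points in $U$ are covered by the wedges $U\cap\{x\le q_x-1\}$ and $U\cap\{y\le r_y-1\}$, which meet no box. Hence $|U\cap P_t|\le 2+3+3=8$, and Theorem \ref{ninethm} follows.\hfill$\Box$

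\begin{thebibliography}{9}
\bibitem{CKMU14} J. Cardinal, K. Knauer, P. Micek and T. Ueckerdt, Making octants colorful and related covering decomposition problems, {\em SIAM J. Discrete Math.} 28 (2014), 1948--1959. arXiv:1307.2705.

\bibitem{survey} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi and G. T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509 (2025).

\bibitem{KP12} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable, {\em Discrete Comput. Geom.} 47 (2012), 598--609. arXiv:1101.3773.

\bibitem{KP14} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable into many coverings, {\em Comput. Geom.} 47 (2014), 585--588. arXiv:1207.0672.

\bibitem{KP15} B. Keszegh and D. P\'alv\"olgyi, More on decomposing coverings by octants, {\em J. Comput. Geom.} 6 (2015), 300--315. arXiv:1503.01669.

\bibitem{PTT09} J. Pach, G. Tardos and G. T\'oth, Indecomposable coverings, {\em Canad. Math. Bull.} 52 (2009), 451--463.
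\end{thebibliography}

\end{document}
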